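\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remarkk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calL}{{\cal L}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\dett}{{\textstyle\det_2}}
\newcommand{\trace}{\mathop{\rm trace}}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
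\newcommand{\qed}{\hspace*{\fill}$\Box$\bigskip}

\begin{document}

\title{The Monge-Amp\`ere Equation on Wiener Space for arbitrary
densities, and its strong solution for all log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the optimal transport between two measures which are
absolutely continuous with respect to the Wiener measure, and at finite
Wasserstein distance, always solves the Monge-Amp\`ere equation, the
derivatives being approximate ones. No convexity, regularity or entropy
condition is needed. When the source is the Wiener measure, a cyclically
monotone solution exists even if the distance is infinite. We then show
that a log-concave measure is either singular to the Wiener measure or of
finite relative entropy. In the second case its transport potential
belongs to $\DD_{p,2}$ for every finite $p$ and is a strong solution. The
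convexity hypothesis of this last result is sharp.
\end{abstract}

\section{Introduction}

The transportation problem, posed by Monge in 1781 and later linearized
by Kantorovitch, asks for the cheapest way of carrying a probability
$\rho$ onto a probability $\nu$. On $\R^n$, for the cost $|x-y|^2$ and an
absolutely continuous $\rho$, its solution is the gradient of a convex
function \cite{Br,Mc1}. McCann \cite{Mc2} showed that, when $\nu$ also has
a density, this function satisfies the Monge-Amp\`ere equation almost
everywhere, with second derivatives in the sense of Alexandroff. Nothing
is required of the two densities.

On an abstract Wiener space $(W,H,\mu)$, with the cost $|x-y|_H^2$, the
problem was solved by Feyel and \"Ust\"unel \cite{FU1}. The optimal map
from $\mu$ to $\nu=L\cdot\mu$ is $T=I_W+\nabla\varphi$, where
$\varphi\in\DD_{2,1}$ is $1$-convex, and the Monge-Amp\`ere equation reads
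\begin{equation}
\label{MA}
L\circ T\;\dett(I_H+\nabla^2\varphi)
\exp\left\{-\calL\varphi-\half|\nabla\varphi|_H^2\right\}=1\,.
\end{equation}
To give it a meaning one has to show that the Hessian is Hilbert-Schmidt
and that the series defining $\calL\varphi$ converges. Neither follows
from $1$-convexity. The main theorem of \cite{FU2} states that
$\varphi\in\DD_{2,2}$ and that (\ref{MA}) holds when $L=e^{-f}$ with
$f\in\DD_{2,1}$ lower bounded and $H$-convex.

That theorem has since been extended in two directions. The first
concerns Sobolev regularity. In \cite{FU3} the side conditions on an
$H$-convex $f$ are reduced to an integrability condition on $L\log L$.
Under further hypotheses, the uniformly log-concave case
$\nabla^2f\geq-\kappa I_H$, $\kappa<1$, is treated by Fang and Nolot
\cite{FN} and by \"Ust\"unel \cite{U}. These methods use the uniform
convexity and do not reach $\kappa=1$, which is the condition that the
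measure $\nu$ itself be log-concave. The second direction is the equation
without convexity. Bogachev and Kolesnikov obtained a generalized form of
it when $L\log L$ and $\log L$ are integrable \cite{BK1}, and the equation
for the inverse map when the Fisher information is finite \cite{BK2}. A
form of (\ref{MA}) with absolutely continuous parts is given in \cite{U},
also under finite information. For two densities, see \cite{FN,CD}. To our
knowledge, every result of this kind assumes at least finite entropy.

In Section \ref{general} we remove these hypotheses from the equation and
obtain the counterpart of McCann's theorem (Theorem \ref{thm-general}).
The source is any $\rho\ll\mu$ and the target is any probability at finite
distance from it. The finite dimensional Jacobians of $T$ always converge.
Their limit is the expected ratio of densities where $T$ feeds the
absolutely continuous part of $\nu$, and zero elsewhere. This also gives a
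necessary and sufficient condition for $\nu\ll\mu$. When $\rho=\mu$ and
$\nu\ll\mu$, even the finiteness of the distance can be dropped: Section
\ref{MKP} constructs a cyclically monotone transport for every density.
The proof replaces entropy by two opposite inequalities for the Jacobians,
one of which comes from Fischer's determinant inequality.

In Section \ref{strong} we reach $\kappa=1$ (Theorem \ref{thm-strong}). A
log-concave $\nu$ which is not singular to $\mu$ automatically has a
density of finite entropy, its potential is in $\DD_{p,2}$ for every
finite $p$, and (\ref{MA}) holds in the strong sense. For every $\kappa>1$
this regularity can fail. Caffarelli's theorem gives no uniform bound on
the Hessian here. We use instead the twice differentiated equation, cf.\
Kolesnikov \cite{Kol}. The idea of testing it against functions of the
Hessian, symmetrizing, and applying the Gaussian Poincar\'e inequality is
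that of Kipp and Milman \cite{KM}, who build on work of Chen and Klartag
and of OpenAI. Their bounds are proportional to the dimension. With test
functions which ignore the eigenvalues below one, we obtain bounds
proportional to the entropy.

\section{Preliminaries and notations}
\label{prelim}

Let $W$ be a separable Fr\'echet space with a centered Gaussian measure
$\mu$ of full support and Cameron-Martin space $H$. Fix an orthonormal
basis $(e_i)\subset W^\star$ of $H$ which separates the points of $W$. The
coordinates $x_i=\langle e_i,x\rangle$ identify $W$ with a Borel subspace
of $\R^\N$ and $H$ with the square summable sequences. We may therefore
assume that $W=\R^\N$ and that $\mu$ is the standard product measure. Let
$\pi_n$ be the projection on the first $n$ coordinates, $\calF_n$ the
$\sigma$-algebra it generates, and $\mu_n=\pi_n\mu$. We write $x=(s,z)$,
with $s=\pi_nx$ and $z=\pi_n^\bot x$, and we regard functions on $\R^n$ as
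functions on $W$. The letter $E$ denotes integration against $\mu$.

The Sobolev spaces $\DD_{p,k}$, the derivative $\nabla$, its adjoint
$\delta$ and $\calL=\delta\circ\nabla$ are the usual ones \cite{UZ}. The
Hilbert-Schmidt norm is $\|\cdot\|_2$. For a symmetric Hilbert-Schmidt
operator $K$ with eigenvalues $k_i$ we have
$\dett(I+K)=\prod(1+k_i)e^{-k_i}$. This is continuous in $K$, and it is
nonzero when $I+K$ is invertible.

For a probability $\nu$, put $r=d\nu/d(\mu+\nu)$. We call
$L=r/(1-r)\in[0,\infty]$ the {\em generalized density} of $\nu$. Thus
$L\cdot\mu$ is the absolutely continuous part of $\nu$, the singular part
is carried by $\{L=\infty\}$, and $L>0$ $\nu$-almost surely. Let $L_n$ be
the generalized density of $\pi_n\nu$ with respect to $\mu_n$. Martingale
convergence under $\mu+\nu$ gives $L_n\to L$, $(\mu+\nu)$-almost
everywhere. Moreover $E[L_n]\leq1$ and $L_n\geq E[L|\calF_n]$, with
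equality if $\nu\ll\mu$. In that case we put $\Ent(\nu)=E[L\log L]$.

A function $f:W\to\R\cup\{\infty\}$ is {\em $\kappa$-convex} if
$s\mapsto f(s,z)+\frac{\kappa}{2}|s|^2$ is convex for every $n$ and almost
every $z$. For $\kappa=0$ this is $H$-convexity \cite{FU0}. A probability
is {\em log-concave} if all its finite dimensional marginals are. By
Borell's theorem \cite{Bor}, a log-concave probability on $\R^n$ either
has a log-concave density or is carried by a hyperplane. If $f$ is
$1$-convex, then $\nu=e^{-f}\cdot\mu$ is log-concave. Indeed, by
Pr\'ekopa's theorem, $e^{-|s|^2/2}E[e^{-f}|\pi_n,\pi_m^\bot]$ is
log-concave in $s$ for $m>n$, and it tends to $e^{-|s|^2/2}L_n$ as
$m\to\infty$.

We need the following finite dimensional facts, cf.\ \cite{Mc2} and
\cite[Section 5.5]{AGS}. Let $G$ be a cyclically monotone Borel map,
defined on a Borel set $B\subset\R^n$. By Rockafellar's theorem its graph
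lies in the subdifferential of a convex function. By Alexandroff's
theorem, after removing a null set from $B$, it has at each point a
derivative $\nabla G$ relative to $B$, which is a symmetric nonnegative
matrix. Its Gaussian Jacobian is
$$
J_G(s)=\det\nabla G(s)\,\exp\left\{\half|s|^2-\half|G(s)|^2\right\}\,.
$$
The map $G$ is injective on $\{J_G>0\}$, the image of $\{J_G=0\}$ is
negligible, and the area formula gives
\begin{equation}
\label{area}
\int_Cg\circ G\,J_G\,d\mu_n=\int_{G(C)}g\,d\mu_n\leq\int g\,d\mu_n
\end{equation}
for every Borel set $C\subset B$ and every Borel $g\geq0$. Consequently,
if $G$ maps a probability $\ell\cdot\mu_n$ to a measure of generalized
density $L$, then
\begin{equation}
\label{fin-MA}
J_G=\frac{\ell}{L\circ G}\qquad\ell\cdot\mu_n\mbox{-almost surely.}
\end{equation}
Indeed, the part of $\ell\cdot\mu_n$ on $\{J_G=0\}$ is sent to a singular
measure, and the rest to the measure with density $(\ell/J_G)\circ G^{-1}$.

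\section{Monge-Kantorovitch problem}
\label{MKP}

Put $|x|_H=\infty$ for $x\notin H$. The distance $d_H(\rho,\nu)$ is defined
by
$$
d_H^2(\rho,\nu)=\inf_\beta\int|x-y|_H^2\,d\beta(x,y)\,,
$$
where $\beta$ runs over the probabilities on $W\times W$ with marginals
$\rho$ and $\nu$. The following is proved in \cite{FU1}; see also
\cite[Theorems 3.1 and 3.2]{FU2}.

\begin{theorem}[Feyel-\"Ust\"unel]
\label{thm-FU}
If $\rho\ll\mu$ and $d_H(\rho,\nu)<\infty$, the infimum is attained at a
unique $\beta$. It is of the form $(I_W\times T)\rho$, with $T=I_W+\xi$
and $\xi\in L^2(\rho,H)$. If $\rho=\mu$ and $\nu\ll\mu$, then
$\xi=\nabla\varphi$ for a $1$-convex $\varphi\in\DD_{2,1}$. Moreover
$d_H^2(\mu,\nu)\leq2\Ent(\nu)$ for every $\nu\ll\mu$.
\end{theorem}

\begin{definition}
A shift $T=I_W+\xi$, $\xi:\Om\to H$, is cyclically monotone on
$\Om\subset W$ if, for all $x^1,\ldots,x^N,x^{N+1}=x^1$ in $\Om$,
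\begin{equation}
\label{cyc}
\sum_{i=1}^N|T(x^i)-x^i|_H^2\leq\sum_{i=1}^N|T(x^i)-x^{i+1}|_H^2\,.
\end{equation}
\end{definition}

This property is preserved when the fields $\xi$ converge pointwise in
$H$. It implies that each map $s\mapsto\pi_nT(s,z)$ is cyclically monotone
on the section $\Om_z=\{s:(s,z)\in\Om\}$. To see this, take all the $x^i$
with the same $z$; the $\pi_n^\bot$-components then cancel in (\ref{cyc}).

We shall consider two situations:
\begin{itemize}
\item[(I)] $\rho\ll\mu$, $\nu$ is arbitrary, and $d_H(\rho,\nu)<\infty$;
\item[(II)] $\rho=\mu$ and $\nu\ll\mu$, with no condition on
$d_H(\mu,\nu)$.
\end{itemize}
Let $G_m$ be the gradient of a convex function on $\R^m$ which maps
$\pi_m\rho$ to $\pi_m\nu$. It exists, is unique, and is optimal when the
cost is finite \cite{Br,Mc1}. Put
$$
T_m(x)=(G_m(\pi_mx),\pi_m^\bot x)=x+\xi_m(x)\,.
$$
Each $T_m$ is cyclically monotone on a set of full $\rho$-measure.

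\begin{proposition}
\label{approx}
In both situations $(\xi_m)$ converges in $H$, in $\rho$-probability, to a
field $\xi$. The shift $T=I_W+\xi$ maps $\rho$ to $\nu$ and is cyclically
monotone on a Borel set of full $\rho$-measure. In situation {\rm(I)}, $T$
is the optimal map and the convergence holds in $L^2(\rho,H)$.
\end{proposition}

\proof
We use a standard consequence of Lusin's theorem: if the law of
$(x,F_m(x))$ under $\rho$ converges weakly to that of $(x,F(x))$, then
$F_m\to F$ in probability. The cyclic monotonicity of $T$ will follow by
taking an almost surely convergent subsequence.

In situation (I) the argument is that of \cite{FU1}. Let $T=I_W+\xi$ be
the optimal map. Projecting the optimal plan on $\R^m\times\R^m$ gives
$\|\xi_m\|_{L^2(\rho)}\leq\|\xi\|_{L^2(\rho)}$. The measures
$(I_W\times T_m)\rho$ are tight and their cluster points have marginals
$\rho$ and $\nu$. These cluster points are optimal, since the cost is
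lower semicontinuous. By uniqueness, each coordinate of $\xi_m$ converges
in probability to that of $\xi$. Hence $\xi_m\to\xi$ weakly in
$L^2(\rho,H)$, and strongly because of the bound on the norms.

In situation (II), $T_m$ maps $\mu$ to $L_m\cdot\mu$. It has an almost
sure inverse $S_m=I_W+\eta_m$, which is cyclically monotone and has the
Jacobian $L_m$ on $\{L_m>0\}$, by (\ref{fin-MA}). For $k<m$, regard $S_k$
and $S_m$ as maps of $\R^m$. By the concavity of $\log\det$ and the
parallelogram identity, the Jacobian of $(S_k+S_m)/2$ is at least
$\sqrt{L_kL_m}\exp\{|\eta_k-\eta_m|_H^2/8\}$. Thus (\ref{area}) gives the
following analogue of an entropy inequality of Kolesnikov (cf.\
\cite[Proposition 2.4]{BK2}):
$$
E\left[\sqrt{L_kL_m}\left(e^{|\eta_k-\eta_m|_H^2/8}-1\right)\right]
\leq1-E\left[\sqrt{L_kL_m}\right]\,.
$$
Since $\sqrt{L_kL_m}\to L$ in $L^1(\mu)$, the sequence $(\eta_m)$ is Cauchy
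in $\nu$-probability. Let $\eta$ be its limit. Then $S=I_W+\eta$ maps $\nu$
to $\mu$ and is cyclically monotone on a Borel set $Y$ with $\nu(Y)=1$.

We claim that $S$ is almost surely injective. By (\ref{cyc}), for every
$n$ and $z$, the set
$$
\left\{(\pi_nS(y),\pi_ny):\ y\in Y,\ \pi_n^\bot S(y)=z\right\}
$$
is cyclically monotone in $\R^n\times\R^n$. It lies in the subdifferential
of a convex function, so it is single valued outside a Lebesgue null set.
By Fubini's theorem, the analytic set of those $x$ which have two
preimages in $Y$ with different projections $\pi_n$ is $\mu$-null. As $n$
is arbitrary, $S$ has an almost sure Borel inverse $T=I_W+\xi$.

Finally, the law of $(x,\xi_m(x))$ under $\mu$ is that of $(S_m,-\eta_m)$
under $L_m\cdot\mu$. It converges weakly on $W\times H$ to the law of
$(S,-\eta)$ under $\nu$, which is the law of $(x,\xi(x))$ under $\mu$.
\qed

\begin{remarkk}
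{\rm When $d_H(\mu,\nu)=\infty$, the transport map will always mean the
limit just constructed. We do not prove that it is the only cyclically
monotone shift from $\mu$ to $\nu$.}
\end{remarkk}

\section{The Monge-Amp\`ere equation for arbitrary densities}
\label{general}

Assume (I) or (II). Write $\rho=\ell\cdot\mu$ and let $L$ be the
generalized density of $\nu$. Let $T=I_W+\xi$ be the map of Proposition
\ref{approx}, cyclically monotone on a Borel set $\Om\subset\{\ell>0\}$
with $\rho(\Om)=1$. On $\Om$ the measures $\rho$ and $\mu$ have the same
null sets, and we remove such sets from $\Om$ when needed.

Let $K_{ij}(x)$ be the approximate derivative at $t=0$ of
$t\mapsto(\xi(x+te_j),e_i)_H$. Almost every point of $\Om$ is a density
point of $\Om$ along each coordinate line. Hence, by Section \ref{prelim},
the measurable functions $K_{ij}$ are defined almost everywhere on $\Om$,
and the derivative of $s\mapsto\pi_nT(s,z)$ is $I+K_n$, where
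$K_n=(K_{ij})_{i,j\leq n}$. The Gaussian Jacobian of this map is
$$
\La_n=\dett(I+K_n)\exp\left\{-\delta_n\xi-\half|\pi_n\xi|_H^2\right\},
\qquad
\delta_n\xi=\sum_{i\leq n}\big(x_i(\xi,e_i)_H-K_{ii}\big)\,.
$$
If $\xi\in\DD_{2,1}(H)$, then $K=(K_{ij})$ is the Sobolev derivative
$\nabla\xi$, and $\delta_n\xi=\delta(\pi_n\xi)$ converges to $\delta\xi$ in
$L^2(\mu)$. In general we put
$$
\La=\frac{\ell}{L\circ T}\,,\qquad\Om_a=\Om\cap\{L\circ T<\infty\}\,,
$$
so that $0<\La<\infty$ on $\Om_a$ and $\La=0$ on $\Om\setminus\Om_a$. Note
that $T$ sends the restriction of $\rho$ to $\Om_a$ to $L\cdot\mu$. In
particular $\rho(\Om_a)=E[L]$.

We want to compare $\La_n$ with $\La$ from both sides. For the lower bound
on $\La_n$ we need a semicontinuity lemma. We agree that $0/0=0$ and that
$a/0=\infty$ for $a>0$.

\begin{lemma}
\label{lsc}
Let $F_m$ and $F$ be cyclically monotone Borel maps on a Borel set
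$B\subset\R^n$, and let $w_m,w$ be finite nonnegative Borel functions. If
$F_m\to F$ and $w_m\to w$ almost everywhere on $B$, then
$$
\int_B\frac{w}{J_F}\,d\mu_n\leq\liminf_m\int_B\frac{w_m}{J_{F_m}}\,d\mu_n\,.
$$
\end{lemma}

\proof
Denote the right hand side by $a$ and suppose it finite. The
Cauchy-Schwarz inequality and (\ref{area}) give
$$
\left(\int_B\sqrt{w_m\,g\circ F_m}\,d\mu_n\right)^2
\leq\int_B\frac{w_m}{J_{F_m}}\,d\mu_n\int g\,d\mu_n
$$
for $g\geq0$ bounded and continuous, whenever the first factor on the
right is finite. By Fatou's lemma,
\begin{equation}
\label{dual}
\left(\int_B\sqrt{w\,g\circ F}\,d\mu_n\right)^2\leq a\int g\,d\mu_n\,.
\end{equation}
This extends to bounded Borel $g\geq0$: approximate $g$ boundedly by
continuous functions, almost everywhere for $\mu_n+F(1_B\cdot\mu_n)$, and
use Fatou's lemma again.

Take for $g$ the indicator of a Borel null set containing
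$F(\{J_F=0\})$. We find that $w=0$ almost everywhere on $\{J_F=0\}$. Next,
$F$ is injective on $B_k=\{J_F\geq1/k,\ w\leq k\}$. Take
$g=(w/J_F^2)\circ F^{-1}$ on $F(B_k)$ and $g=0$ elsewhere. By
(\ref{area}), $\int g\,d\mu_n$ equals the finite number
$b_k=\int_{B_k}w/J_F\,d\mu_n$, and (\ref{dual}) gives $b_k^2\leq ab_k$. Let
$k\to\infty$.
\qed

\begin{proposition}
\label{two-ineq}
For all nonnegative, integrable Borel functions $g$ and $h$ of the first
$n$ coordinates,
\begin{eqnarray}
\int_\Om g\circ T\,\La_n\,d\mu&\leq&E[g]\,,\label{sub}\\
\int_\Om h\,\frac{\La}{\La_n}\,d\mu&\leq&E[h]\,.\label{super}
\end{eqnarray}
\end{proposition}

\proof
The first inequality is (\ref{area}) on each section $\Om_z$, integrated
in $z$.

For the second, let $m>n$. We may assume that the convex potential of
$G_m$ is twice differentiable, in Alexandroff's sense, at $\pi_mx$ for all
$x\in\Om$ and all $m$. Let $J_m$ be the Jacobian of $G_m$. Let $J_m'$ be
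the Jacobian of its first $n$ components with respect to the first $n$
variables, and $J_m''$ that of its last $m-n$ components with respect to
the last $m-n$ variables. Both partial maps are cyclically monotone.
Fischer's inequality says that the determinant of a nonnegative symmetric
matrix is at most the product of those of its two diagonal blocks. Since
the Gaussian factor splits, we get $J_m\leq J_m'J_m''$. As $h$ does not
depend on $x_{n+1},\ldots,x_m$, applying (\ref{area}) in these variables
yields
\begin{equation}
\label{fischer}
\int_\Om h\,\frac{J_m}{J_m'}\,d\mu\leq\int_\Om h\,J_m''\,d\mu\leq E[h]\,.
\end{equation}

We show that $J_m\to\La$ in $\rho$-probability. By (\ref{fin-MA}),
$J_m=E[\ell|\calF_m]/L_m\circ T_m$, and the numerator tends to $\ell$. Put
$r_m=L_m/(1+L_m)$, so that $r_m\to r=d\nu/d(\mu+\nu)$ in $L^1(\nu)$. Let
$u$ be a bounded continuous function of finitely many coordinates. Since
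$\pi_mT_m$ has the law $\pi_m\nu$ under $\rho$, for large $m$ we have
\begin{eqnarray*}
\|r_m\circ T_m-r\circ T\|_{L^1(\rho)}&\leq&\|r_m-u\|_{L^1(\nu)}
+\|u\circ T_m-u\circ T\|_{L^1(\rho)}\\
&&+\,\|u-r\|_{L^1(\nu)}\,.
\end{eqnarray*}
By Proposition \ref{approx} the upper limit is at most
$2\|u-r\|_{L^1(\nu)}$, which can be made arbitrarily small. Since
$r\circ T>0$ almost surely, it follows that $1/L_m\circ T_m\to1/L\circ T$
in probability.

Choose a subsequence along which $J_m\to\La$ and $\xi_m\to\xi$ almost
everywhere on $\Om$. For almost every $z$, apply Lemma \ref{lsc} on
$\Om_z$ with $F_m=\pi_nT_m(\cdot,z)$, $F=\pi_nT(\cdot,z)$, $w_m=hJ_m$ and
$w=h\La$. Integrating in $z$, Fatou's lemma and (\ref{fischer}) give
(\ref{super}).
\qed

\noindent
These two inequalities are enough to identify the Jacobian:

\begin{theorem}
\label{thm-general}
Assume {\rm(I)} or {\rm(II)}. Then $\La_n\to\ell/L\circ T$ in
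$\rho$-probability. On $\Om_a$, the matrix $K$ defines $\rho$-almost surely
a symmetric Hilbert-Schmidt operator, $I_H+K$ is positive and invertible,
and $\delta_n\xi$ converges in probability to a finite limit
$\delta_a\xi$. Almost surely on $\Om_a$,
\begin{equation}
\label{MA-gen}
\ell=L\circ T\;\dett(I_H+K)\exp\left\{-\delta_a\xi-\half|\xi|_H^2\right\}\,.
\end{equation}
In particular, if $\nu\ll\mu$, all this holds $\rho$-almost surely on $W$.
\end{theorem}

\proof
Taking $g=\min(L_n,M)$ in (\ref{sub}) we get, for $\eps,M>0$,
$$
\rho\big(\La_n>\eps\ell,\ L_n\circ T>M\big)\leq\frac{1}{\eps M}\,.
$$
Outside $\Om_a$ we have $L_n\circ T\to\infty$ almost surely. Hence
$\La_n\to0=\La$ in probability there.

On $\Om_a$ put $X_n=\La_n/\La$, which is almost surely positive by
(\ref{super}). Choose
$$
g_n=E[L|\calF_n]\,,\qquad h_n=E[\ell\,1_{\Om_a}|\calF_n]\,.
$$
Both have the expectation $\rho(\Om_a)$. By martingale convergence, the
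ratios $a_n=h_n/\ell$ and $b_n=(g_n/L)\circ T$ tend to $1$ almost surely on
$\Om_a$. Proposition \ref{two-ineq} gives
$$
\int_{\Om_a}b_nX_n\,d\rho\leq\rho(\Om_a)\,,\qquad
\int_{\Om_a}\frac{a_n}{X_n}\,d\rho\leq\rho(\Om_a)\,.
$$
Therefore
$$
\int_{\Om_a}\left(\sqrt{b_nX_n}-\sqrt{a_n/X_n}\right)^2d\rho
\leq2\rho(\Om_a)-2\int_{\Om_a}\sqrt{a_nb_n}\,d\rho\,.
$$
By Fatou's lemma the right hand side tends to zero. Hence $X_n\to1$ in
probability on $\Om_a$, and the first claim is proved.

Let $M_n$ be the Jacobian of the cyclically monotone map
$s\mapsto s+\half\pi_n\xi(s,z)$. By (\ref{area}),
$\int_\Om M_n\,d\mu\leq1$, so $(M_n)$ is bounded in $\rho$-probability. If
$\la_1,\ldots,\la_n$ are the eigenvalues of $I+K_n$, then on $\Om_a$
$$
\frac{M_n^2}{\La_n}=e^{|\pi_n\xi|_H^2/4}\prod_{i\leq n}
\left(1+\frac{(\la_i-1)^2}{4\la_i}\right)\geq\frac{R_n}{4}\,,
\qquad R_n=\sum_{i\leq n}\frac{(\la_i-1)^2}{\la_i}\,.
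$$
Since $\La_n\to\La>0$, the sequence $(R_n)$ is bounded in probability on
$\Om_a$. So $\liminf R_n<\infty$ almost surely there. Now $R_n\leq R$
implies $(R+2)^{-1}\leq\la_i\leq R+2$, and hence $\|K_n\|_2^2\leq R(R+2)$.
As these bounds hold for infinitely many $n$, the operator $K$ is
Hilbert-Schmidt and $I_H+K\geq(R+2)^{-1}I_H$, for some finite $R=R(x)$.

It follows that $\dett(I+K_n)\to\dett(I_H+K)>0$ almost surely on $\Om_a$.
Then
$$
\delta_n\xi=\log\dett(I+K_n)-\half|\pi_n\xi|_H^2-\log\La_n
$$
converges in probability on $\Om_a$, and the limit of this identity is
(\ref{MA-gen}).
\qed

\begin{corollary}
In situation {\rm(I)}, $\nu\ll\mu$ if and only if $K$ is $\rho$-almost
surely Hilbert-Schmidt, with $I_H+K$ invertible, and $(\delta_n\xi)$
converges in $\rho$-probability to a finite limit.
\end{corollary}

\proof
Necessity is part of the theorem. Conversely, these conditions imply that
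the limit $\La$ of $(\La_n)$ is positive. So $L\circ T<\infty$ almost
surely, which means that $\nu(L=\infty)=0$.
\qed

When the entropy is finite, $\delta_a\xi$ is the absolutely continuous
part of $\calL\varphi$, and the defect in Talagrand's inequality can be
computed exactly. This extends \cite[Corollary 5.2]{FU2}.

\begin{corollary}
Let $\rho=\mu$, $\nu\ll\mu$ and $\Ent(\nu)<\infty$. Then
$\delta_n\xi\to\delta_a\xi$ in $L^1(\mu)$, and
$\calL\varphi=\delta_a\xi\cdot\mu-\sigma$ for a finite positive measure
$\sigma$ singular to $\mu$. Moreover
$$
\Ent(\nu)=\half d_H^2(\mu,\nu)-E[\log\dett(I_H+K)]+\sigma(W)\,.
$$
\end{corollary}

\proof
Here $\log\La\in L^1(\mu)$ and $E[-\log\La]=\Ent(\nu)$. The bounds
$E[\La_n]\leq1$ and $E[\La/\La_n]\leq1$ make $(\log\La_n)$ uniformly
integrable. Hence $\log\La_n\to\log\La$ in $L^1(\mu)$.

Along the lines of direction $e_i$, the function $x_i+(\xi,e_i)_H$ is
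nondecreasing. The absolutely continuous part of its Stieltjes measure has
the density $1+K_{ii}$. Multiply the singular part by the Gaussian density
and integrate over the lines. This gives a positive measure $\sigma_i$
which is singular to $\mu$. Integration by parts gives, for $u$ smooth,
cylindrical and bounded with its derivatives,
\begin{equation}
\label{ibp}
E[(\pi_n\xi,\nabla u)_H]=E[u\,\delta_n\xi]-\sum_{i\leq n}\int u\,d\sigma_i\,.
\end{equation}
In particular $E[\delta_n\xi]=\sum_{i\leq n}\sigma_i(W)$. With
$D_n=-\log\dett(I+K_n)$ we obtain
$$
E[-\log\La_n]=E[D_n]+\sum_{i\leq n}\sigma_i(W)+\half E[|\pi_n\xi|_H^2]\,.
$$
The sequence $(D_n)$ is nonnegative, and it increases by Fischer's
inequality. So it converges in $L^1(\mu)$, and $\sigma=\sum\sigma_i$ is
finite. Then $(\delta_n\xi)$ converges in $L^1(\mu)$ too. Let $n\to\infty$
in the last two formulas.
\qed

\section{Strong solutions of the Monge-Amp\`ere equation for log-concave
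measures}
\label{strong}

We begin on $\R^n$, where $E$ is the integral against $\mu_n$. Call a
probability $\nu=e^{-V}dy=L\cdot\mu_n$ {\em regular} if $V$ is smooth and
$aI\leq\nabla^2V\leq bI$ for some $0<a\leq b<\infty$. Let
$T=\nabla\Phi=I+\nabla\varphi$ be its transport map and put
$A=\nabla^2\Phi$. By Caffarelli's regularity and contraction theorems
\cite{Caf,CF}, $\Phi$ is smooth and $b^{-1/2}I\leq A\leq a^{-1/2}I$. These
bounds only serve to justify the calculations; no constant below depends
on $a$, $b$ or $n$. We write
$$
\calE=\Ent(\nu)\,,\qquad d^2=E[|\nabla\varphi|^2]\,,\qquad
X^2=E[\|\nabla^2\varphi\|_2^2]\,,
$$
and $D=\trace(A-I-\log A)\geq0$. Taking the logarithm in (\ref{fin-MA})
and integrating gives
\begin{equation}
\label{ent-id}
\calE=\half d^2+E[D]\,.
\end{equation}

Subscripts will denote derivatives. Differentiate the equation
$\log\det A=V\circ T-|x|^2/2+{\rm const}$. One differentiation shows that
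the operator
$$
\calG u=\trace(A^{-1}\nabla^2u)-(\nabla V\circ T,\nabla u)
=e^{|x|^2/2}\,{\rm div}\big(e^{-|x|^2/2}A^{-1}\nabla u\big)
$$
has the two forms indicated, so it is symmetric with respect to $\mu_n$. A
second differentiation gives (cf.\ \cite{Kol} and \cite[Section 2]{KM})
\begin{equation}
\label{second}
\calG\Phi_{ij}=\trace(A^{-1}A_iA^{-1}A_j)+(A\,\nabla^2V\circ T\,A)_{ij}
-\delta_{ij}\,.
\end{equation}

In the sums below, the tensor $\Phi_{ijk}$ is written at each point in an
orthonormal basis of eigenvectors of $A$, with eigenvalues $\la_i$. For a
$C^1$ function $h$ let $h[r,s]=(h(r)-h(s))/(r-s)$ and $h[r,r]=h'(r)$. Then
\cite[Theorem V.3.3]{Bh}
\begin{equation}
\label{DK}
(\partial_kh(A))_{ij}=h[\la_i,\la_j]\,\Phi_{ijk}\,.
\end{equation}

\begin{lemma}
\label{third}
Let $q$ be a nonnegative, nondecreasing $C^1$ function on $(0,\infty)$.
Let $w_q$ be the symmetric function of three variables given, for
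$r\geq s\geq t$, by
$$
w_q(r,s,t)=\frac13\left(\frac{q(r)}{st}+\frac{q[r,s]}{t}
+\frac{q[r,t]}{s}\right)\,.
$$
If $\nu$ is regular, then
$$
E\Big[\sum_{i,j,k}w_q(\la_i,\la_j,\la_k)\,\Phi_{ijk}^2\Big]
\leq E[\trace q(A)]\,.
$$
\end{lemma}

\proof
Let $F=\trace Q(A)$, where $Q'=q$. Use (\ref{second}) and (\ref{DK}), and
drop the term containing $\nabla^2V$, which is nonnegative. We get
$$
\calG F\geq\sum_{i,j,k}\left(\frac{q(\la_i)}{\la_j\la_k}
+\frac{q[\la_i,\la_j]}{\la_k}\right)\Phi_{ijk}^2-\trace q(A)\,.
$$
Since $\Phi_{ijk}$ is symmetric, the coefficient can be replaced by its
average over the permutations of $(i,j,k)$. This average is one third of a
sum of six nonnegative terms, three of which appear in $w_q$. So it is at
least $w_q$.

Multiply by $\chi_R=\chi(\cdot/R)$, where $0\leq\chi\leq1$ is smooth,
compactly supported and equal to one on the unit ball. The functions $F$
and $A^{-1}$ are bounded and $\nabla V\circ T$ has linear growth. Hence
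$\calG\chi_R$ is bounded uniformly in $R\geq1$ and vanishes for $|x|<R$.
Thus $E[\chi_R\calG F]=E[F\calG\chi_R]\to0$, and Fatou's lemma concludes.
\qed

\begin{proposition}
\label{hessian}
If $\nu$ is regular, then $X^2\leq567\,\calE$. For every finite $p>1$
there is a constant $C_p$, depending only on $p$, such that
$E[\|\nabla^2\varphi\|_2^p]^{1/p}\leq C_p(1+\calE)$.
\end{proposition}

\proof
Split $\la-1=h(\la)+k(\la)$, with $h(\la)=(\la-5)_+$ and
$k(\la)=\min(\la-1,4)$. The ratio $(\la-1-\log\la)/(\la-1)^2$ decreases,
and it exceeds $1/7$ at $\la=5$. So $k(\la)^2\leq7(\la-1-\log\la)$ for all
$\la>0$, and $Y=\|k(A)\|_2$ satisfies $E[Y^2]\leq7E[D]$.

Take $q(\la)=(\la-1)_+^2$ and let $r\geq5$, $0<s\leq r$. If $s\geq1$, then
$q[r,s]=r+s-2\geq\frac85s$. If $s<1$, then
$q[r,s]\geq(r-1)^2/r\geq\frac85s$. Consequently, for $r\geq s\geq t$ and
$r\geq5$,
$$
w_q(r,s,t)\geq\frac13\left(\frac{16}{25}
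+\frac85\Big(\frac st+\frac ts\Big)\right)\geq\frac{32}{25}\,.
$$
Let $\tilde h$ be a $C^1$ function which vanishes on $(0,5]$, with
$0\leq\tilde h'\leq1$. Then
$\tilde h[\la_i,\la_j]^2\leq\frac{25}{32}w_q(\la_i,\la_j,\la_k)$. For a
random matrix $M$ put $v(M)=E[\|M-E[M]\|_2^2]^{1/2}$. The Gaussian
Poincar\'e inequality, (\ref{DK}) and Lemma \ref{third} give
$$
v(\tilde h(A))^2\leq\frac{25}{32}E[\trace q(A)]\leq\frac{25}{32}X^2\,.
$$
Letting $\tilde h\to h$, we find $v(h(A))\leq\frac89X$. Moreover
$E[\varphi_{ij}]=E[x_j\varphi_i]$ in fixed coordinates, so Bessel's
inequality gives $\|E[\nabla^2\varphi]\|_2\leq d$. Therefore
$$
X^2=\|E[\nabla^2\varphi]\|_2^2+v(\nabla^2\varphi)^2
\leq d^2+\Big(\frac89X+E[Y^2]^{1/2}\Big)^2
\leq d^2+\frac89X^2+9E[Y^2]\,.
$$
With (\ref{ent-id}), this gives $X^2\leq9d^2+567E[D]\leq567\,\calE$.

For the higher moments put $U_p=\|h(A)^p\|_2$. For $p\geq2$ take
$q(\la)=(\la-1)_+^{2p}$. Let $r$ be the largest of $\la_i,\la_j,\la_k$. If
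$r\leq5$, then $(h^p)[\la_i,\la_j]=0$. If $r>5$, then
$$
(h^p)[\la_i,\la_j]^2\leq p^2(r-1)^{2p-2}
\leq\frac{25}{16}\,p^2\,\frac{q(r)}{r^2}
\leq5p^2\,w_q(\la_i,\la_j,\la_k)\,.
$$
Also $q(\la)\leq C_p(h(\la)^{2p}+\la-1-\log\la)$. So Lemma \ref{third}
yields
$$
E[|\nabla U_p|^2]\leq C_p\big(E[U_p^2]+\calE\big)\,.
$$
By Jensen's inequality and the Gaussian logarithmic Sobolev inequality,
$$
E[U_p^2]\log\frac{E[U_p^2]}{E[U_p]^2}
\leq E\left[U_p^2\log\frac{U_p^2}{E[U_p^2]}\right]
\leq2C_p\big(E[U_p^2]+\calE\big)\,.
$$
Hence either $E[U_p^2]\leq\calE$ or $E[U_p^2]\leq e^{4C_p}E[U_p]^2$. We
have $U_p\leq U_{p/2}^2$ and $E[U_1^2]\leq X^2$. By induction over
$p=2,4,8,\ldots$ we get $E[U_p^2]\leq C_p(1+\calE)^p$. Thus the largest
eigenvalue $\la_{\max}$ of $A$ has $L^p$-norm at most $C_p\sqrt{1+\calE}$,
for every $p$.

Klartag and Kolesnikov \cite[Corollary 1.3]{KK} proved the following for a
smooth optimal map between log-concave measures. If $Z$ is a $1$-Lipschitz
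function of the vector of ordered values $\log\la_i$, then
$E[\exp(c|Z-E[Z]|)]\leq2$, with a universal $c>0$. This applies to
$Z=Y/5$, so the $L^p$-norm of $Y$ is also at most $C_p\sqrt{1+\calE}$.
Since $\|\nabla^2\varphi\|_2\leq(1+\la_{\max})Y$, H\"older's inequality
completes the proof.
\qed

The same estimate shows that the entropy is controlled by the Hellinger
integral $E[\sqrt L]$. This will allow us to assume only that $\nu$ is not
singular.

\begin{proposition}
\label{entropy}
There is a universal constant $C$ such that $1+\calE\leq E[\sqrt L]^{-C}$
for every regular $\nu$.
\end{proposition}

\proof
We first bound the variance of $\log L$ under $\nu$, by the duality method
of \cite{CFM,Kl}. E.~Milman's theorem \cite[Theorem 1.5]{Mil} implies that
the Poincar\'e constant $P$ of a log-concave probability is at most a
universal multiple of $\sup\Var_\nu(g)$, the supremum being over the
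$1$-Lipschitz functions $g$. For such a $g$ we have
$$
\Var_\nu(g)^{1/2}=\Var_{\mu_n}(g\circ T)^{1/2}
\leq\Var_{\mu_n}(g)^{1/2}+d\leq1+d\,.
$$
Hence $P\leq C(1+\calE)$.

Let $\calA=\Delta-\nabla V\cdot\nabla$ and $u\in C_c^\infty(\R^n)$. In
$L^2(\nu)$, Bochner's formula gives $\|\nabla^2u\|\leq\|\calA u\|$, and
the Poincar\'e inequality gives $\|\nabla u\|\leq\sqrt P\,\|\calA u\|$.
Since $\nabla\log L=y-\nabla V$, two integrations by parts under $\nu$ and
one under $\mu_n$ give
\begin{eqnarray*}
\int\log L\;\calA u\,d\nu&=&\int\big(\Delta u-(y,\nabla u)\big)\,d\nu\\
&=&E\big[\Delta u\circ T-(x+\nabla\varphi,\nabla u\circ T)\big]\\
&=&-E\big[\trace(\nabla^2u\circ T\,\nabla^2\varphi)
+(\nabla\varphi,\nabla u\circ T)\big]\,.
\end{eqnarray*}
The modulus of this is at most $(X+d\sqrt P)\|\calA u\|$. The functions
$\calA u$ are dense among the centered elements of $L^2(\nu)$
\cite[Lemma 3]{CFM}. Therefore, by Proposition \ref{hessian},
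\begin{equation}
\label{varent}
\Var_\nu(\log L)\leq(X+d\sqrt P)^2\leq C_0\,\calE(1+\calE)\,,
\end{equation}
with a universal $C_0$.

For $0<t\leq1$ put $\psi(t)=\log E[L^t]$ and
$\nu_t=e^{-\psi(t)}L^t\cdot\mu_n$. This measure is again regular. Its
entropy is $e(t)=t\psi'(t)-\psi(t)$, and the logarithm of its density has
variance $t^2\psi''(t)=te'(t)$ under $\nu_t$. In particular $e$ increases,
and (\ref{varent}) applied to $\nu_t$ gives
$$
\frac{d}{dt}\log(1+e(t))\leq C_0\,\frac{e(t)}{t}\leq C_0\,\frac{e(t)}{t^2}\,.
$$
Since $(\psi/t)'=e/t^2$ and $\psi(1)=0$, we have
$$
e(1/2)\leq\int_{1/2}^1\frac{e(t)}{t^2}\,dt=-2\log E[\sqrt L]\,.
$$
Integrating from $1/2$ to $1$ gives
$\log(1+\calE)\leq-2(1+C_0)\log E[\sqrt L]$.
\qed

\noindent
We now return to the Wiener space.

\begin{theorem}
\label{thm-strong}
Let $\nu$ be a log-concave probability on $W$ which is not singular to
$\mu$. For instance, $\nu=e^{-f}\cdot\mu$ with any $1$-convex $f$. Then
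$\nu=L\cdot\mu$ is absolutely continuous and, with a universal $C$,
$$
1+\Ent(\nu)\leq E[\sqrt L]^{-C}<\infty\,.
$$
In particular $d_H(\mu,\nu)<\infty$. The potential $\varphi$ of the optimal
map $T=I_W+\nabla\varphi$ belongs to $\DD_{p,2}$ for every finite $p>1$,
with
$$
E[\|\nabla^2\varphi\|_2^2]\leq567\Ent(\nu)\,,\qquad
E[\|\nabla^2\varphi\|_2^p]^{1/p}\leq C_p\,(1+\Ent(\nu))\,.
$$
It is a strong solution of the Monge-Amp\`ere equation: $\mu$-almost
surely,
$$
L\circ T\;\dett(I_H+\nabla^2\varphi)
\exp\left\{-\calL\varphi-\half|\nabla\varphi|_H^2\right\}=1\,.
$$
\end{theorem}

\proof
Consider first a log-concave probability $\nu=L\cdot\mu_n$ on $\R^n$. Its
Lebesgue density is bounded and has exponential tails, so its entropy and
second moment are finite. Let $P_t$ be the Ornstein-Uhlenbeck semigroup.
The measure $P_tL\cdot\mu_n$ has a smooth density $e^{-V}$ with
$0\leq\nabla^2V\leq(1-e^{-2t})^{-1}I$, and its entropy is at most that of
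$\nu$. Multiplying it by $e^{-a|y|^2/2}$ and normalizing gives a regular
measure. Let $a\to0$ and then $t\to0$. We obtain regular measures $\nu^k$
which converge to $\nu$ in total variation, with convergence of the second
moments and with $\limsup\Ent(\nu^k)\leq\Ent(\nu)$. By lower
semicontinuity, the entropies converge. Hence Proposition \ref{entropy}
holds for $\nu$.

The transport maps of the $\nu^k$ converge to that of $\nu$ in probability
\cite[Corollary 5.23]{Vil}. They converge in $L^2(\mu_n)$, since their
norms converge. By Proposition \ref{hessian} and the Gaussian Poincar\'e
inequality in $L^p$, the centered potentials are bounded in the reflexive
space $\DD_{p,2}$. So the potential of $\nu$ is in $\DD_{p,2}$ and
satisfies the bounds of Proposition \ref{hessian}.

Now let $\nu$ be as in the statement, with generalized density $L$. Then
$E[\sqrt{L_m}]\geq E[\sqrt L]>0$. So $\pi_m\nu$ is not carried by a
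hyperplane, and it has a log-concave density. By the finite dimensional
case,
$$
1+E[L_m\log L_m]\leq E[\sqrt L]^{-C}\qquad\mbox{for all }m\,.
$$
The martingale $(L_m)$ is therefore uniformly integrable. Hence
$\nu=L\cdot\mu$, and $\Ent(\nu)=\sup_m\Ent(\pi_m\nu)$ satisfies the stated
bound. Theorem \ref{thm-FU} provides $\varphi$.

By Proposition \ref{approx}, the centered potentials of the measures
$\pi_m\nu$ converge in $\DD_{2,1}$ to $\varphi-E[\varphi]$. They are
bounded in each $\DD_{p,2}$, so $\varphi\in\DD_{p,2}$ and the two estimates
pass to the limit. Consequently $K=\nabla^2\varphi$ and
$\delta_a\xi=\calL\varphi$, and the equation is (\ref{MA-gen}) with
$\ell=1$.
\qed

The numerical constant is not optimized; for $H$-convex $f$, a bound with
the constant $2$ is given in \cite{FU3}. The range of convexity, on the
other hand, cannot be enlarged:

\begin{proposition}
For every $\kappa>1$ there is a $\kappa$-convex $f$ such that
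$\nu=e^{-f}\cdot\mu$ is a probability of finite entropy whose potential
belongs to no $\DD_{p,2}$, $p>1$.
\end{proposition}

\proof
If $f$ depends only on $x_1$, the optimal map changes only that
coordinate. So it suffices to work on $\R$. Put $\eps=\kappa-1$ and
$\nu=e^{-V}dy$, where $V(y)=c+|y|$ for $|y|\leq1$ and
$$
V(y)=c+|y|+\frac{\eps}{2}\,(|y|-2^k)(2^{k+1}-|y|)
\qquad\mbox{for }2^k\leq|y|\leq2^{k+1},\ k\geq0\,.
$$
Here $c$ is the normalizing constant. All the jumps of $V'$ are upward, so
$V''\geq-\eps$ and $f=V-y^2/2-\half\log2\pi$ is $\kappa$-convex. The
entropy is finite because $V\geq c+|y|$.

Let $\phi$ be the Gaussian density and $T$ the increasing transport map.
Then $T'=\phi\,e^{V\circ T}$, and so
$$
E[(T')^p]=\int\phi(T^{-1}(y))^p\,e^{(p-1)V(y)}\,dy\,.
$$
For $x\geq0$ we have $\phi(x)\geq\half\mu_1([x,\infty))$. Hence, for $y$ in
the middle third of $[2^k,2^{k+1}]$,
$$
\phi(T^{-1}(y))\geq\half\,\nu\big([2^{k+1},2^{k+1}+1]\big)\geq e^{-C2^k}\,,
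\qquad V(y)\geq c+\frac{\eps\,4^k}{9}\,,
$$
where $C$ does not depend on $k$. The integral therefore diverges for
every $p>1$. Since $\varphi''=T'-1$, the claim follows.
\qed

\end{document}
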